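\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\newtheorem{aproposition}{Proposition}
\renewcommand{\theaproposition}{\Alph{aproposition}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\eps}{\varepsilon}

\title{How the Erd\H{o}s-Rogers function $f_{F,K_3}$ depends on $F$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f_{F,K_3}(n)$ be the minimum, over triangle-free graphs on $n$ vertices, of the largest order of an induced subgraph with no copy of $F$. For every triangle-free $F$ with an edge, we determine this function to within a factor $4+o(1)$:
\[ \frac{1}{\sqrt2}-o(1)\le \frac{f_{F,K_3}(n)}{\sqrt{(\chi(F)-1)\,\beta(F)\,n\log n}}\le 2\sqrt2+o(1),\]
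where $\beta(F)$ is an infimum over finite triangle-free graphs containing $F$.

We also show that the chromatic number alone does not control the constant. If $F$ is the $t$-blowup of a fixed non-bipartite triangle-free graph, then for large $n$ the ratio $f_{F,K_3}(n)/\sqrt{n\log n}$ has order between $\sqrt{t/\log t}$ and $\sqrt t$.
\end{abstract}

\section{Introduction}

A set of vertices in a graph $G$ is {\em $F$-free} if it spans no copy of $F$. Write $\alpha_F(G)$ for the largest size of such a set, and $f_{F,K_3}(n)$ for the minimum of $\alpha_F(G)$ over triangle-free graphs $G$ with $n$ vertices. This variant of the function of Erd\H{o}s and Rogers~\cite{ER} reduces to the Ramsey problem for triangles when $F=K_2$. In that case the bounds of Shearer~\cite{Sh} and of Hefty, Horn, King and Pfender~\cite{HHKP} are
\begin{equation}\label{ramsey}
(1/\sqrt2-o(1))\sqrt{n\log n}\le f_{K_2,K_3}(n)\le(1+o(1))\sqrt{n\log n}.
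\end{equation}
All logarithms are natural. Mubayi and Verstra\"ete~\cite{MV} showed that $f_{F,K_3}(n)=n^{1/2+o(1)}$ for each triangle-free $F$ with an edge. Morris, Sahasrabudhe and Verstra\"ete~\cite{MSV} improved their upper bound to $C_F\sqrt{n\log n}$. This leaves a gap depending on $F$, which we reduce to an absolute constant.

Let $h(a)=-a\log a-(1-a)\log(1-a)$. For a triangle-free graph $B$ that contains $F$ and has average degree $d(B)$, put
\[ \beta_F(B)=\frac{d(B)\,h(a)}{\log^2(1/a)},\qquad\mbox{where}\quad a=\frac{\alpha_F(B)}{|V(B)|}.\]
Let $\beta(F)$ be the infimum of $\beta_F(B)$ over all such $B$.

\begin{theorem}\label{main}
Let $F$ be a triangle-free graph with chromatic number $r+1\ge2$. As $n\to\infty$,
\[ (1/\sqrt2-o(1))\sqrt{r\beta(F)\,n\log n}\le f_{F,K_3}(n)\le(2\sqrt2+o(1))\sqrt{r\beta(F)\,n\log n}.\]
\end{theorem}

The substance of Theorem~\ref{main} is the upper bound, which turns any one finite graph $B$ into a construction for all large $n$. For example, $B=F$ gives
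\[ f_{F,K_3}(n)\le(4+o(1))\sqrt{r\,|E(F)|\,(1+\log|V(F)|)\,n\log n}.\]

A union of $r$ independent sets is $F$-free, so (\ref{ramsey}) implies $f_{F,K_3}(n)\ge(r/\sqrt2-o(1))\sqrt{n\log n}$. By analogy with the Erd\H{o}s-Stone theorem, one might guess that this is tight up to an absolute constant. Our second result shows that it is not, even for $r=2$. The {\em $t$-blowup} $H[t]$ of $H$ has an independent set of size $t$ for each vertex of $H$, and a complete bipartite graph for each edge.

\begin{theorem}\label{blowups}
There is an absolute constant $c>0$ such that, for every non-bipartite triangle-free graph $H$, every $t\ge2$ and all sufficiently large $n$,
\[ c\sqrt{\frac{t}{\log t}}\le\frac{f_{H[t],K_3}(n)}{\sqrt{n\log n}}\le 8|V(H)|^2\sqrt t.\]
\end{theorem}

Thus $\beta(H[t])=t^{1+o(1)}$ for fixed $H$. We were not able to close the remaining gap.

\begin{problem}
Can the factor $\log t$ in Theorem~\ref{blowups} be removed?
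\end{problem}

Mubayi and Verstra\"ete~\cite[Problem 1]{MV} asked for a triangle-free $F$ with $f_{F,K_3}(n)/f_{K_2,K_3}(n)\to\infty$, and mentioned $K_{t,t}$ as a candidate. By~\cite{MSV} no fixed $F$ has this property, while by Theorem~\ref{blowups} the ratio takes arbitrarily large values already among $3$-chromatic graphs. The upper bound in Theorem~\ref{blowups} holds for bipartite $H$ too, but our proof of the lower bound needs an odd cycle.

\begin{problem}
Is $\beta(K_{t,t})=t^{1+o(1)}$?
\end{problem}

\section{Proof of Theorem~\ref{main}}

We start with the lower bound. Let $G$ be triangle-free with $n$ vertices, and let $\alpha=\alpha_F(G)$. We may assume $\alpha=O(\sqrt{n\log n})$. Delete the neighborhood of a vertex of maximum degree, and repeat this in the remaining graph, $r$ times in all. The deleted set is $r$-colorable, so it has size at most $\alpha$. The graph $B$ that is left therefore has maximum degree at most $\alpha/r$ and at least $n-\alpha$ vertices. It contains $F$, and has $a\le\alpha/(n-\alpha)$. Since $h(a)\le a\log(e/a)$,
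\[ \beta(F)\le\frac{\alpha}{r}\cdot\frac{(1+o(1))\,a}{\log(1/a)}\le(2+o(1))\frac{\alpha^2}{rn\log n},\]
as required.

\medskip

For the upper bound we overlay two random blowups and delete the minority edge of each mixed triangle. This idea is from~\cite{HHKP}, and our construction is a version of the one in~\cite{MSV} with $B$ as the building block. The analysis is different. We split an $F$-free set into a spread-out part, whose size is governed by $\beta_F(B)$, and a concentrated part, whose size is governed by $r$.

\medskip

{\bf The construction.} Fix $B$, with $b=|V(B)|$ and $a=\alpha_F(B)/b$, and fix $0<\eps<1/20$. In this section implied constants may depend on $B$ and $\eps$. Let $q=\Theta(\sqrt{n\log n})$ be an integer to be chosen later, and set
\[ N=qb,\qquad m=\lceil n^{1-\eps}\rceil,\qquad T=\Bigl\lceil\frac{\log n}{2\log(1/a)}\Bigr\rceil,\]
\[ k_0=(2+10\eps)\frac{h(a)N}{\log(1/a)},\qquad D=(1+2\eps)\frac{Td(B)n}{N},\qquad k=\lceil k_0+2(1+\eps)rD\rceil.\]
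Each of $k_0,D,k$ has order $N$.

Take disjoint sets $P_1,P_2$ of $m$ {\em points} each, where $P_c$ has {\em color} $c$. Independently for every point $x$ and every $i\in[T]$, choose uniformly an index $\lambda_i(x)\in[q]$ and a {\em label} $\phi_i(x)\in V(B)$. The $q$ sets $\{x\in P_c:\lambda_i(x)=j\}$ are the {\em lines} of color $c$ in {\em layer} $i$. Two points on such a line are {\em adjacent} along it if their labels under $\phi_i$ are adjacent in $B$. A point $x$ is {\em good} if it shares at most one line with each other point, and
\[ \sum_{i=1}^T\deg_B(\phi_i(x))\le(1+\eps)Td(B).\]
As $mT^2/q^2\to0$ and $T\to\infty$, each point is good with probability $1-o(1)$.

Independently of all this, choose uniformly random maps $\pi_c:[n]\to P_c$ for $c=1,2$. A {\em vertex} $v\in[n]$ lies {\em over} the points $\pi_1(v),\pi_2(v)$ and over the lines through them. A pair of vertices $uv$ is {\em $(c,i)$-blocked} if
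\begin{itemize}
\item[(B1)] some good point is adjacent to both $\pi_{3-c}(u)$ and $\pi_{3-c}(v)$, or
\item[(B2)] $u$ and $v$ lie over intersecting (possibly equal) lines of color $c$ in layers below $i$.
\end{itemize}
Let $V(G)$ consist of the vertices over two good points. Join $u$ and $v$ if, for some $(c,i)$, the points $\pi_c(u),\pi_c(v)$ are adjacent along a line of layer $i$ and $uv$ is not $(c,i)$-blocked. With high probability $|V(G)|=(1-o(1))n$.

The graph $G$ is triangle-free. Indeed, assign to each edge of a supposed triangle a pair $(c,i)$ that produces it. If both colors occur, the edge of the minority color is blocked by (B1). If one color and three layers occur, the edge in the highest layer is blocked by (B2). Otherwise the three points lie on one line. Since they are good, all three edges come from that line, and this gives a triangle in $B$.

For a family $X$ of lines, let $d_X(x)$ be the number of its members containing $x$. The following routine facts are proved in the Appendix.

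\begin{aproposition}\label{typical}
Let $C=\lceil2/\eps\rceil$. With high probability the following hold for $c=1,2$.
\begin{itemize}
\item[{\rm(i)}] Every point has $(1+o(1))n/m$ vertices over it, and every label occurs at $(1+o(1))m/N$ points of every line.
\item[{\rm(ii)}] Every family $X$ of at most $2T^4$ lines of color $c$ has $\sum_x(d_X(x)-1)_+\le C|X|$.
\item[{\rm(iii)}] For any two distinct lines, at most $n^{1/2-2\eps+o(1)}$ lines meet both.
\item[{\rm(iv)}] If $R$ is the set of vertices over a family of at most $T^4$ lines of color $c$, then $|\pi_{3-c}(R)|\ge|R|-n^{2\eps}$, and at most $n^{2\eps}$ vertices of $R$ lie over any one line of color $3-c$.
\end{itemize}
\end{aproposition}

By (i), there are $O(k/T)$ vertices over each line, and at most $D$ vertices over the neighbors of each good point. By (ii), distinct lines share at most $2C$ points. Call a line {\em light} for a set $S\subseteq[n]$ if at most $k/T^3$ vertices of $S$ lie over it.

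\begin{lemma}\label{lightpairs}
If {\rm(ii)} holds and $|S|\le k$, then $O(k^2/T)$ pairs in $S$ lie over two intersecting (possibly equal) lines that are light for $S$.
\end{lemma}

\begin{proof}
Fix a color. Let $\sigma(\ell)$ count the vertices of $S$ over $\ell$ if $\ell$ is light, and let $\sigma(\ell)=0$ otherwise. The vector $T^3\sigma/k$ has entries in $[0,1]$ with sum at most $T^4$. So it is a convex combination of indicator vectors of families of at most $T^4$ lines. The union $X$ of two such families contains at most $|X|+T\sum_x(d_X(x)-1)_+=O(T^5)$ intersecting ordered pairs. By bilinearity, $\sum_{\ell\cap\ell'\ne\emptyset}\sigma(\ell)\sigma(\ell')=O(T^5\cdot k^2/T^6)$.
\end{proof}

Consider a set $U\subseteq[n]$ of size at most $k$ with a partition into classes. Call it {\em $c$-admissible} if $\pi_c$ is injective on $U$ and, for each $i$, at most $k^2T^{-1/4}$ pairs from different classes are $(c,i)$-blocked. Call $(u,i)\in U\times[T]$ {\em spoiled} if there is $v<u$ in another class such that $uv$ is $(c,i)$-blocked and $\pi_c(u),\pi_c(v)$ are on the same line of layer $i$. Let $\eta=(\log T)^{-1/2}$.

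\begin{lemma}\label{spoiled}
With high probability every $c$-admissible $U$ has at most $\eta NT$ spoiled pairs.
\end{lemma}

\begin{proof}
Fix one of the $e^{O(NT)}$ choices of $U$ and its partition. Reveal $\pi_1,\pi_2$ and all choices of color $3-c$, and suppose $\pi_c$ is injective on $U$. Now reveal the layers of color $c$ in order, beginning each layer with the points $\pi_c(u)$, $u\in U$, in increasing order of $u$. The $(c,i)$-blocked pairs are known before layer $i$ is revealed. So if $U$ is admissible, the conditional probabilities of being spoiled sum to at most $\mu=Tk^2T^{-1/4}/q=O(NT^{3/4})$. By the martingale form of the Chernoff bound, the probability that $U$ is admissible and has more than $\eta NT$ spoiled pairs is at most
\[ \Bigl(\frac{e\mu}{\eta NT}\Bigr)^{\eta NT}=e^{-\Omega(NT\sqrt{\log T})}.\]
A union bound finishes the proof.
\end{proof}

For spread-out sets we count the possible projections and then use the randomness of $\pi_1,\pi_2$, in the spirit of Alon and R\"odl~\cite{AR}.

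\begin{lemma}\label{light}
With high probability, every $F$-free set $S\subseteq V(G)$ of size at most $k$ for which all lines are light has $|S|<k_0$.
\end{lemma}

\begin{proof}
Fix $c$. A {\em system} $I$ assigns a set of $ab$ labels to each line of color $c$. There are at most $e^{h(a)NT}$ systems. Let $P(I)$ be the set of points whose label lies in the assigned set on all but at most $\sqrt\eta\,T$ of their lines. Points belong to $P(I)$ independently, each with probability at most $e^{o(T)}a^T=n^{-1/2+o(1)}$. Hence $\PP(|P(I)|>NT)\le n^{-(\eps-o(1))NT}$, and with high probability $|P(I)|\le NT$ for every $I$.

A {\em container} is the union of some $P(I)$ with at most $\sqrt\eta\,N$ further points of $P_c$. There are at most $e^{(h(a)+o(1))NT}$ containers of each color. They have size at most $2NT$ and do not depend on $\pi_1,\pi_2$.

Given $S$, choose $U\subseteq S$ with one vertex over each point of $\pi_c(S)$, and partition it into singletons. By Lemma~\ref{lightpairs} it is $c$-admissible. For a line of color $c$ in layer $i$, consider the vertices $u\in U$ over it with $(u,i)$ unspoiled. No two of them are $(c,i)$-blocked, so their labels form an $F$-free set in $B$, which has size at most $ab$. Extend these label sets to a system. Lemma~\ref{spoiled} then shows that $\pi_c(S)$ lies in a container.

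For fixed containers $C_1,C_2$ of the two colors, the number of $v$ with $\pi_1(v)\in C_1$ and $\pi_2(v)\in C_2$ is binomial with mean at most $n(2NT/m)^2=n^{2\eps+o(1)}$. It reaches $k_0$ with probability at most $n^{-(1/2-2\eps-o(1))k_0}$. There are at most $n^{(1+o(1))k_0/(2+10\eps)}$ pairs of containers, and $(1/2-2\eps)(2+10\eps)>1$. So with high probability no pair reaches $k_0$.
\end{proof}

\begin{lemma}\label{heavy}
With high probability, every set $S\subseteq V(G)$ with $(1+\eps)rD\le|S|\le k$ that lies over a family $X$ of at most $T^4$ lines of one color contains $F$.
\end{lemma}

\begin{proof}
By symmetry let $X$ have color $1$. We first find a $2$-admissible subset of $S$ with $r+1$ large classes.

For each $\ell\in X$, discard every vertex $v$ over $\ell$ such that another line through $\pi_1(v)$ meets a member of $X\setminus\{\ell\}$. By (i)--(iii), this removes at most $n^{1/2-\eps+o(1)}$ vertices. By (iv), removing at most $n^{2\eps}$ more makes $\pi_2$ injective. Each vertex of the remaining set $S'$ is over exactly one line of $X$. By (i), (ii) and (iv), every line outside $X$, of either color, is light for $S'$. In particular, by Lemma~\ref{lightpairs}, only $O(k^2/T)$ pairs in $S'$ are $(2,i)$-blocked by (B2).

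Suppose that $u,v\in S'$ are $(2,i)$-blocked by (B1). Then a good point $z$ is adjacent to $\pi_1(u)$ along a line $\ell$ and to $\pi_1(v)$ along a line $\ell'$. The case $\ell,\ell'\notin X$ accounts for $O(k^2/T)$ pairs by Lemma~\ref{lightpairs}, and so does the case $\ell=\ell'\in X$ by (i). The case $\ell\in X$, $\ell'\notin X$ is impossible: as $v$ was kept, it would lie over $\ell$, and then $z$ and $\pi_1(v)$ would share two lines.

It remains to treat distinct $\ell,\ell'\in X$. For good $z$, let $S_z$ be the set of $v\in S'$ with $\pi_1(v)$ adjacent to $z$ along a line of $X$. Then $|S_z|\le D$, and $|S_z\cap S_{z'}|=O(k/T)$ for $z\ne z'$. For $\ell\in X$ let $\sigma(\ell)$ count the vertices of $S'$ over $\ell$. Let $\tau(z)$ be the sum of $\sigma(\ell)$ over the lines of $X$ through $z$, with one largest term omitted. Applying (ii) to the families $X_y=\{\ell\in X:\sigma(\ell)>y\}$ gives
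\[ \sum_z\tau(z)=\int_0^\infty\sum_z(d_{X_y}(z)-1)_+\,dy\le C\sum_{\ell\in X}\sigma(\ell)\le Ck.\]
At most $|S_z|\tau(z)$ pairs of $S_z$ lie over different lines of $X$. So the sets $S_z$ of size at most $kT^{-1/3}$ account for $O(k^2T^{-1/3})$ pairs. Call the other sets $S_z$ {\em large}. There are fewer than $\lceil2T^{1/3}\rceil$ large sets, since that many would cover at least $2k-O(kT^{-1/3})>k$ vertices. Discard the $O(kT^{-1/3})$ vertices that lie in two of them.

What is left splits into the remnants of the large sets and singletons. Merge these pieces greedily into sets $U_1,\dots,U_r$ of sizes between $\eps D/3$ and $(1+\eps/3)D$, and let $U_0$ be the rest. Only $o(D)$ vertices were discarded, so $|U_0|\ge\eps D/3$. The set with classes $U_0,\dots,U_r$ is $2$-admissible.

Fix a copy of $F$ in $B$ and a proper coloring $\psi:V(F)\to\{0,\dots,r\}$. Call a line of color $2$ {\em complete} if each $y\in V(F)$ is the label, on this line, of a point of $\pi_2(U_{\psi(y)})$. Condition on $\pi_1,\pi_2$ and all choices of color $1$. Only $O(kT^3)$ vertices lie over any $T^4$ lines of color $1$. So there are $e^{O(N\log T)}$ possible tuples $(U_0,\dots,U_r)$, over all $X$, with the above sizes and with $\pi_2$ injective on their union.

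For each such tuple, a given line is complete with probability $\Omega(1)$, since every $|U_j|=\Omega(N)$. The number of complete lines depends on at most $kT$ independent pairs $(\lambda_i(x),\phi_i(x))$, and each pair affects it by at most one. By the bounded differences inequality~\cite{McD}, this number is $\Omega(NT)$ with probability $1-e^{-\Omega(NT)}$. With high probability this holds for all tuples. By Lemma~\ref{spoiled}, some complete line, in layer $i$ say, has no vertex $u$ over it with $(u,i)$ spoiled. This line gives a copy of $F$ in $S$.
\end{proof}

{\bf Proof of Theorem~\ref{main}.} Fix an outcome with $|V(G)|=(1-o(1))n$ for which Lemmas~\ref{light} and~\ref{heavy} hold. Suppose $S\subseteq V(G)$ is $F$-free and $|S|=k$. In each color at most $T^4$ lines are not light for $S$, and by Lemma~\ref{heavy} fewer than $(1+\eps)rD$ vertices of $S$ lie over them. Removing these vertices for both colors leaves more than $k_0$ vertices, for which all lines are light. This contradicts Lemma~\ref{light}. Hence $\alpha_F(G)<k$.

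Choose $q$ so that $k_0\sim2(1+\eps)rD$; this $q$ has order $\sqrt{n\log n}$. Then
\[ k^2\sim8(1+\eps)rk_0D\sim8(1+\eps)(1+2\eps)(1+5\eps)\,r\beta_F(B)\,n\log n.\]
The function $f_{F,K_3}$ is nondecreasing, and $\eps$ and $B$ were arbitrary, so $\limsup f_{F,K_3}(n)^2/(n\log n)\le8r\beta(F)$. By (\ref{ramsey}), this also shows $\beta(F)>0$. \qed

\section{Proof of Theorem~\ref{blowups}: Large $H[t]$-free subsets}

For the upper bound let $B=H[2t]$ and $p=|V(H)|$. An $H[t]$-free set misses more than $t$ vertices of some part of $B$, so $\log(1/a)\ge1/(2p)$. Thus $\beta(H[t])\le8p^3t$, and Theorem~\ref{main} applies with $r<p$. The lower bound comes from the next theorem.

\begin{theorem}\label{sequence}
There are $c,t_0>0$ such that the following holds for $t\ge t_0$ and $d\ge d_0(t)$. Every $n$-vertex triangle-free graph $G$ of maximum degree at most $d$ has a sequence of at least
\[ c\,\frac{t}{\log t}\cdot\frac{n\log d}{d}\]
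distinct vertices in which no copy of $K_{t,t}$ has its last two vertices adjacent.
\end{theorem}

Such a sequence is $H[t]$-free. Otherwise, order the parts of a copy by their last vertices. As $H$ is not bipartite, some part $Y$ is joined to an earlier part $X$ and to a later part $Z$. Then $Y$, any $t-1$ vertices of $X$, and the last vertex of $Z$ form a forbidden $K_{t,t}$.

Now let $G$ be any triangle-free graph on $n$ vertices, and let $d=\alpha_{H[t]}(G)$. Then $d\ge\lfloor\sqrt n\rfloor$ and $G$ has maximum degree at most $d$. So Theorem~\ref{sequence} gives $d^2=\Omega(tn\log n/\log t)$. This proves Theorem~\ref{blowups} for $t\ge t_0$, and (\ref{ramsey}) covers smaller $t$.

\medskip

We build the sequence greedily and track an optimized function of vertex weights. The function $\Phi$ below is due to Davies~\cite{D}. Our use of it follows the proof of the Ajtai-Erd\H{o}s-Koml\'os-Szemer\'edi conjecture by OpenAI~\cite{O}. Lemma~\ref{cross} extends the cross-mass estimate of~\cite{O}, in the triangle-free case, to a penalized function. Lemma~\ref{fourcycles} is a four-cycle counterpart of the weighted triangle theorem there, and also uses the entropy of walks in neighborhoods. The main additional ingredient is a penalty for partially completed copies of $K_{t,t}$, optimized together with the weights. In the rest of this section all implied constants are absolute.

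\medskip

{\bf Weights and patterns.} Let $V=V(G)$. For $w:V\to[0,\infty)$, sets $A,B\subseteq V$ and a subgraph $J\subseteq G$, write $w(A)=\sum_{v\in A}w_v$ and
\[ e(A,B)=\sum_{u\in A}w_u\,w(N(u)\cap B),\qquad e(J)=\sum_{uv\in E(J)}w_uw_v.\]
Let $\kappa_J(y,y')$ be the weight of the common neighborhood of $y$ and $y'$ in $J$, and let $\kappa=\kappa_G$. For a tuple $\sigma$ of vertices, $w^\sigma$ is the product of the weights of its entries.

A {\em pattern} is a sequence of between $2$ and $2t$ distinct vertices that induces a complete bipartite graph and has its last two vertices adjacent. We write $\rho\subseteq\sigma$ if $\rho$ is a subsequence of $\sigma$. Patterns have the following property.
\begin{itemize}
\item[$(*)$] If $Y$ is a nonempty independent subset of a pattern $\sigma$, then for some $z\in\sigma$ adjacent to all of $Y$, the subsequence on $Y\cup\{z\}$ is a pattern with $z$ last or second last.
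\end{itemize}
Indeed, let $z$ be whichever of the last two vertices of $\sigma$ is on the side opposite $Y$.

Put $\gamma=10^{-4}$, $K=\log t$ and $\gamma_\sigma=\gamma K^{2-|\sigma|}$. For a family $\mathcal F$ of patterns define
\[ \Phi(w)=\sum_vw_v(1-\log w_v)-e(G),\qquad Q_{\mathcal F}(w)=\sum_{\sigma\in\mathcal F}\gamma_\sigma w^\sigma.\]
A family of patterns $\mathcal F'$ {\em covers} $\mathcal F$ if each member of $\mathcal F$ contains a member of $\mathcal F'$. Call $(w,\mathcal F)$ {\em extremal} if $\Phi(w)-Q_{\mathcal F}(w)$ cannot be increased by changing $w$ within its support and replacing $\mathcal F$ by a family that covers it.

Let $(w,\mathcal F)$ be extremal, and ignore vertices of weight zero. The gradient of $\Phi-Q_{\mathcal F}$ vanishes at $w$. Hence $w(N(v))\le\log(1/w_v)$, and in particular $w_v\le1$. It also follows that replacing each $w_v$ by $(1+f_v)w_v$, where $f_v\ge-1$, decreases $\Phi-Q_{\mathcal F}$ by exactly
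\begin{multline}\label{change}
\sum_vw_v\bigl((1+f_v)\log(1+f_v)-f_v\bigr)+\sum_{uv\in E(G)}w_uw_vf_uf_v\\
+\sum_{\sigma\in\mathcal F}\gamma_\sigma w^\sigma\Bigl(\prod_{v\in\sigma}(1+f_v)-1-\sum_{v\in\sigma}f_v\Bigr).
\end{multline}
We may replace all members of $\mathcal F$ containing a pattern $\rho$ by $\rho$ itself, so
\begin{equation}\label{promote}
\sum_{\sigma\in\mathcal F:\,\rho\subseteq\sigma}\gamma_\sigma w^\sigma\le\gamma_\rho w^\rho.
\end{equation}
For $y\ne y'$ define $q(y,y')$ by $w_yw_{y'}q(y,y')=\sum_{\sigma\in\mathcal F:\,y,y'\in\sigma}\gamma_\sigma w^\sigma$. By (\ref{promote}) and $(*)$,
\begin{equation}\label{pair}
q(y,y')\le2\gamma\quad\mbox{if }yy'\in E(G),\qquad q(y,y')\le\frac{4\gamma}{K}\,\kappa(y,y')\quad\mbox{otherwise}.
\end{equation}

\begin{lemma}\label{cross}
Let $(w,\mathcal F)$ be extremal and $x\ge10$. If $A$ is independent, $w(A)\ge e^{-x}$ and $w(B)\le e^x$, then $e(A,B)\le12x\,w(A)$.
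\end{lemma}

\begin{proof}
This is trivial for $x\ge n$. By downward induction we may assume it for all parameters at least $2x$. Write $d_S(z)=w(N(z)\cap S)$. We first claim that for $y\ge x$ and any set $S$ with $w(S)\le e^y$,
\begin{equation}\label{trunc}
\sum_zw_z\,d_S(z)\min\{1,e^yd_S(z)\}\le80y\,w(S).
\end{equation}
Let $Z=\{z:d_S(z)\ge e^{-y}\}$ and $y'=\max\{3y,\log w(Z)\}$. Remove from $S$ independent sets $A_1,A_2,\dots$ of weight at least $e^{-y}/2$ for as long as possible. Neighborhoods are independent, so for each $z\in Z$ at least half of the weight $d_S(z)$ is removed. By induction,
\[ e^{-y}w(Z)\le e(S,Z)\le2\sum_ie(A_i,Z)\le24y'w(S).\]
If $y'>3y$, this gives $e^{y'/3}\le24y'$, which is false. So $e(S,Z)\le72y\,w(S)$. Apply this with $y+\log(1/u)$ in place of $y$ and integrate over $0<u<1$. The left side of (\ref{trunc}) is then at most $72(y+1)w(S)$, which proves the claim.

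We may assume $w(A)\le e^x$, by splitting $A$ into sets of weight between $1$ and $3$ if necessary. We may also assume $A\cap B=\emptyset$, since $A$ is independent. Let $\Lambda=e^{4x}$, and now put $Z=\{z:\Lambda d_A(z)\ge1/2\}$. Multiply the weights on $A$ by $\Lambda$ and set those on $B$ to zero. Remove from $\mathcal F$ every pattern containing an edge between $A$ and $Z$, and add these edges as patterns, in both orders. The new family covers $\mathcal F$. By extremality and (\ref{change}),
\[ (\Lambda-1)e(A,B)\le\Lambda w(A)\log\Lambda+w(B)+w(B)^2+2\gamma\Lambda e(A,Z)+\Sigma_A+\Sigma_B.\]
Here $\Sigma_A$ is the sum of $\Lambda^{|\sigma\cap A|}\gamma_\sigma w^\sigma$ over the retained $\sigma$ with $|\sigma\cap A|\ge2$, and $\Sigma_B=\sum_{\sigma\in\mathcal F}\binom{|\sigma\cap B|}{2}\gamma_\sigma w^\sigma$.

By (\ref{pair}) and (\ref{trunc}) with $y=x$,
\[ \Sigma_B\le\gamma w(B)^2+2\gamma\sum_zw_zd_B(z)^2\le\gamma(1+160x)e^{2x}.\]
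Hence $w(B)+w(B)^2+\Sigma_B\le e^{3x}\le\Lambda w(A)$. For $\Sigma_A$, apply $(*)$ to $\sigma\cap A$. The vertex $z$ is outside $Z$ because $\sigma$ was retained. So (\ref{promote}) gives
\[ \Sigma_A\le2\gamma\sum_{z\notin Z}w_z\sum_{i\ge2}(\Lambda d_A(z))^i\le4\gamma\sum_{z\notin Z}w_z(\Lambda d_A(z))^2.\]
By (\ref{trunc}) with $y=4x$, we get $2\gamma\Lambda e(A,Z)+\Sigma_A\le1280\gamma x\Lambda w(A)\le x\Lambda w(A)$. Altogether $(\Lambda-1)e(A,B)\le6x\Lambda w(A)$, which suffices.
\end{proof}

\begin{lemma}\label{fourcycles}
Let $(w,\mathcal F)$ be extremal, $J\subseteq G$ and $0<\delta\le1/2$. Let $R$ be the set of $(y,y')\in V^2$ with $\kappa_J(y,y')\ge\delta$ or $\kappa_J(y,y')=\kappa(y,y')$. Then
\[ \sum_{(y,y')\in R}w_yw_{y'}\,\kappa_J(y,y')\,\kappa(y,y')=O\bigl(\log^2(1/\delta)\,e(J)\bigr).\]
\end{lemma}

\begin{proof}
Let $\mathcal Z$ consist of all rotations and reflections of the closed walks $(v,y,u,y')$ in $G$ with $(y,y')\in R$ and $vy,vy'\in E(J)$. Write its total weight as $2Me(J)$. We must show $M=O(\log^2(1/\delta))$, and we may assume $M\ge1$.

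Choose $Z=(z_1,z_2,z_3,z_4)\in\mathcal Z$ with probability proportional to $w^Z$. Its law is invariant under rotations and reflections. Let $g(u,v)=\sum_{(u,v,z,z')\in\mathcal Z}w_zw_{z'}$. Then $\PP(z_1=u,z_2=v)=w_uw_vg(u,v)/(2Me(J))$, so for $\xi>0$,
\begin{equation}\label{smallg}
\PP\bigl(z_1z_2\in E(J),\ g(z_1,z_2)\le\xi\bigr)\le\xi/M.
\end{equation}

For random tuples of vertices $X,Y$, let $s(X\mid Y)=\log(w^X/\PP(X\mid Y))$, where the conditional probability is evaluated at the sampled values. Thus $s(z_3,z_4\mid z_1,z_2)=\log g(z_1,z_2)$. The chain rule $s(X,X'\mid Y)=s(X\mid Y)+s(X'\mid X,Y)$ holds exactly. Also $\EE[\PP(X\mid Y)/\PP(X\mid Y,Y')]\le1$, so by Markov's inequality
\begin{equation}\label{mono}
\PP\bigl(s(X\mid Y,Y')>s(X\mid Y)+x\bigr)\le e^{-x}.
\end{equation}

Take three copies $Z_i=(a,b_{i-1},a_i,b_i)$ of $Z$, for $i=1,2,3$, where $Z_{i+1}$ is independent of the earlier copies given $(a,b_i)$. Define
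\[ p(x)=\PP\bigl(s(b_3\mid a,b_1)>x\bigr).\]
We will bound $p$ in terms of itself. Fix $x\ge x_1:=\max\{10,\log(1/\delta)\}$. For random variables, write $U\lesssim U'$ if $U\le U'+O(x)$ outside an event of probability $O(p(x)+e^{-x})$. By (\ref{mono}), we always have $s(X\mid Y,Y')\lesssim s(X\mid Y)$.

We begin with three estimates for $Z$. Each also holds after any rotation or reflection. Since $s(b_3\mid a,b_2)=s(b_3\mid a,b_1,b_2)\lesssim s(b_3\mid a,b_1)\lesssim0$, symmetry gives
\begin{equation}\label{one}
s(z_3\mid z_1,z_2)\lesssim0.
\end{equation}
Next,
\begin{equation}\label{two}
\log g(z_2,z_3)\gtrsim0.
\end{equation}
For edges of $J$ this follows from (\ref{smallg}). If an edge of $Z$ is not in $J$, we can relabel $Z$ so that this edge is $z_2z_3$, while $z_1z_2\in E(J)$ and $\kappa_J(z_2,z_4)\ge\delta$. Then $s(z_1\mid z_2,z_3,z_4)\ge\log\delta\ge-x$, and
\begin{align*}
\log g(z_2,z_3)&=s(z_4\mid z_2,z_3)+s(z_1\mid z_2,z_3,z_4)\\
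&\gtrsim s(z_4\mid z_1,z_2,z_3)=\log g(z_1,z_2)-s(z_3\mid z_1,z_2)\gtrsim0.
\end{align*}
A union bound over the eight labelings proves (\ref{two}). From (\ref{one}) and (\ref{two}),
\begin{equation}\label{three}
s(z_3\mid z_1,z_2)=\log g(z_1,z_2)-s(z_4\mid z_1,z_2,z_3)\gtrsim0.
\end{equation}

Now let $\omega=(a_1,b_1)$, and note that $s(b_3\mid\omega,a)=s(b_3\mid a,b_1)$. By symmetry, $s(a_2\mid b_1,a_1)$ and $s(a_3\mid b_2,a_2)$ have the same law as this variable. With (\ref{one}) we obtain
\[ s(a_2,b_2,a_3,b_3\mid\omega)\lesssim s(a_2\mid b_1,a_1)+s(b_2\mid b_1,a_2)+s(a_3\mid b_2,a_2)+s(b_3\mid b_2,a_3)\lesssim0.\]
On the other hand, by (\ref{two}),
\begin{align*}
s(a_2,b_2,a_3\mid b_3,\omega)&\gtrsim s(a_2,b_2,a_3\mid b_3,\omega,a)\\
&=\log g(a,b_1)+\log g(a,b_2)-s(b_3\mid a,b_1)\gtrsim0.
\end{align*}
Subtracting gives $s(b_3\mid\omega)\lesssim0$. Also $s(a\mid\omega)\gtrsim0$ by (\ref{three}). So for an absolute $C_1\ge1$, outside an event of probability $O(p(x)+e^{-x})$,
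\begin{equation}\label{event}
s(b_3\mid\omega)\le C_1x\qquad\mbox{and}\qquad s(a\mid\omega)\ge-C_1x.
\end{equation}

The first inequality places $b_3$ in the set $B_\omega=\{v:\PP(b_3=v\mid\omega)\ge e^{-C_1x}w_v\}$, which has weight at most $e^{C_1x}$. The set
\[ A_\omega=\{v\in N(b_1):w(N(v)\cap B_\omega)>24C_1x\}\]
is independent, so $w(A_\omega)<e^{-2C_1x}$ by Lemma~\ref{cross}. By the second inequality, the probability that (\ref{event}) holds and $a\in A_\omega$ is at most $e^{-C_1x}$. Given $\omega$ and $a\notin A_\omega$, the probability that $b_3\in N(a)\cap B_\omega$ and $s(b_3\mid\omega,a)>y$ is at most $24C_1xe^{-y}$. We conclude that, for an absolute $C\ge1$,
\begin{equation}\label{rec}
p(y)\le C\bigl(p(x)+e^{-x}+xe^{-y}\bigr)\qquad\mbox{for all $x\ge x_1$ and all $y$.}
\end{equation}

Let $x_2$ exceed $x_1$ by a large absolute constant. Put $P=\sup_{y\ge x_2}p(y)e^{y/2}$, which is finite because $G$ is finite. Taking $x=2y$ in (\ref{rec}) gives $P\le P/2+1/2$, so $p(x_2)\le e^{-x_2/2}$. Taking $x=x_2$ and $y=\log(20Cx_2)$ then gives $p(y)\le1/10$. By (\ref{mono}), used as in the proof of (\ref{one}), each of $s(z_3\mid z_1,z_2)$ and $s(z_4\mid z_1,z_2,z_3)$ exceeds $y+10$ with probability at most $1/10+2e^{-5}<1/8$. Hence $\PP(g(z_1,z_2)>e^{2y+20})<1/4$.

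Finally, at least two of the four edges of $Z$ lie in $J$, so $\PP(z_1z_2\in E(J))\ge1/2$. By (\ref{smallg}), $\PP(g(z_1,z_2)>M/4)\ge1/4$. Therefore $M\le4e^{2y+20}=O(x_2^2)$.
\end{proof}

Let $\mathcal F_0$ be the family of patterns that induce $K_{t,t}$, and let $\Psi_0=\max\Phi$.

\begin{lemma}\label{initial}
If $w$ maximizes $\Phi$ and $t$ is large, then $Q_{\mathcal F_0}(w)\le e^{-t}\Psi_0/4$.
\end{lemma}

\begin{proof}
The pair $(w,\emptyset)$ is extremal, and (\ref{change}) with $f\equiv-1$ gives $\Psi_0=w(V)+e(G)$. For an edge $xy$, the sets $N(x)$ and $N(y)$ are disjoint and independent. Let $L$ be the matrix indexed by $N(x)\times N(y)$ with entries $\sqrt{w_uw_v}$ for $uv\in E(G)$ and zero elsewhere. The second-order terms of (\ref{change}) give $\frac12\sum_vw_vf_v^2+\sum_{uv\in E(G)}w_uw_vf_uf_v\ge0$ for all $f$, so $L$ has operator norm at most $1$.

Consider labeled copies of $K_{t,t}$ whose sides begin with $x$ and $y$. Their other vertices form a closed walk of length $2t-2$ between $N(x)$ and $N(y)$. These walks have total weight at most
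\[ \operatorname{tr}(LL^{\mathsf T})^{t-1}\le\operatorname{tr}LL^{\mathsf T}=e(N(x),N(y)).\]
Multiply by $w_xw_y$ and sum over ordered edges. The labeled copies of $K_{t,t}$ thus have total weight at most $\sum_{y,y'}w_yw_{y'}\kappa(y,y')^2$. By Lemma~\ref{fourcycles} with $J=G$ and $\delta=1/2$, this is $O(e(G))$. The two sides can be interleaved in at most $4^t$ ways, so $Q_{\mathcal F_0}(w)=O(4^tK^{2-2t}\Psi_0)$.
\end{proof}

{\bf Proof of Theorem~\ref{sequence}.} Put $m=n\log d/(16d)$. The constant weight $\log d/(2d)$ shows that $\Psi_0\ge2m\log d$. By concavity $\Phi(w)\le w(V)\log(en/w(V))$. So for large $d$,
\begin{equation}\label{mass}
\Phi(w)\ge\Psi_0/2\quad\mbox{implies}\quad w(V)\ge m.
\end{equation}

Let $S$ be a sequence of distinct vertices. Let $W$ be a set of vertices disjoint from $S$, and let $\mathcal F$ be a family of patterns. Call $(W,\mathcal F)$ {\em safe} for $S$ if the following holds for every sequence $S'$ of distinct vertices of $W$: if the concatenation $SS'$ contains a member of $\mathcal F_0$, then $S'$ contains a member of $\mathcal F$. If a safe pair exists, then $S$ contains no member of $\mathcal F_0$, as we may take $S'$ empty. Define
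\[ \Delta(S)=\Psi_0-\max\bigl(\Phi(w)-Q_{\mathcal F}(w)\bigr),\]
where the maximum is over safe pairs $(W,\mathcal F)$ and weights $w$ supported on $W$. The pair $(V,\mathcal F_0)$ is safe for the empty sequence, so Lemma~\ref{initial} gives $\Delta(\emptyset)\le e^{-t}\Psi_0/4$.

We claim that if $\Delta(S)\le\Psi_0/2$, then some vertex $v$ can be appended so that
\begin{equation}\label{step}
\Delta(Sv)\le\Bigl(1+\frac{C\log t}{m}\Bigr)\Delta(S)+2,
\end{equation}
where $C$ is absolute. Take $W,\mathcal F,w$ attaining the maximum, and write $Q=Q_{\mathcal F}(w)$. Passing to a covering family preserves safety, so $(w,\mathcal F)$ is extremal. We have $Q\le\Delta(S)$ because $\Phi(w)\le\Psi_0$, and $w(V)\ge m$ by (\ref{mass}).

For $v$ of positive weight let $A_v=\{u:(v,u)\in\mathcal F\}\subseteq N(v)$. Remove $A_v\cup\{v\}$ from $W$ and set the weights there to zero. For each $\sigma\in\mathcal F$ of length at least three that begins with $v$, add the pattern $\sigma-v$ to $\mathcal F$. The resulting pair is safe for $Sv$.

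We bound the loss using (\ref{change}) and the inequality $(j-1)_+\le\binom j2$. The set $A_v$ is independent. By (\ref{pair}), the terms involving $v$ contribute at most
\[ w_v+(1+2\gamma)w_vw(A_v)\le w_v\bigl(1+2\log(1/w_v)\bigr)\le2.\]
Including the cost of the new patterns, we get
\[ \Delta(Sv)-\Delta(S)-2\le w(A_v)+\sum_{\substack{y,y'\in A_v\\ y\ne y'}}w_yw_{y'}q(y,y')+\frac{K}{w_v}\sum_{\substack{\sigma\in\mathcal F\\ \sigma\text{ begins with }v}}\gamma_\sigma w^\sigma.\]
Let $J$ be the graph formed by the patterns of length two in $\mathcal F$, so that $e(J)\le Q/\gamma$. Multiplying the right side by $w_v$ and summing over $v$ gives at most
\[ \frac Q\gamma+\sum_{y\ne y'}w_yw_{y'}\,\kappa_J(y,y')\,q(y,y')+KQ.\]
Patterns have at most $2t$ vertices, so the pairs with $\kappa_J(y,y')<t^{-2}$ contribute at most $4Q$ to the middle sum. The other pairs have a common neighbor and so are not adjacent. By (\ref{pair}) and Lemma~\ref{fourcycles} with $\delta=t^{-2}$, they contribute $O(Q\log^2t/K)$. As $K=\log t$, the total is $O(Q\log t)$. Averaging over $v$ with weights $w_v/w(V)$ proves (\ref{step}).

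After $j\le mt/(C\log t)$ applications of (\ref{step}), we have
\[ \Delta\le e^t\bigl(\Delta(\emptyset)+2j\bigr)\le\frac{\Psi_0}{4}+\frac{2te^tm}{C\log t}\le\frac{\Psi_0}{2},\]
since $\Psi_0\ge2m\log d$ and $d\ge d_0(t)$. So another step is possible, and the sequence reaches length greater than $mt/(C\log t)$. \qed

\section{Appendix}

\begin{proof}[Proof of Proposition~\ref{typical}]
The counts in (i) are binomial with means $n^{\Omega(1)}$, so (i) follows from the Chernoff bound and a union bound.

For (ii), fix $X$ and put $\mu=|X|/q$ and $\theta=n^{\eps/2}$. The variables $d_X(x)$ are independent, and $\PP(d_X(x)\ge j)\le\mu^j$. Hence
\[ \EE\,\theta^{\sum_x(d_X(x)-1)_+}\le(1+2\theta\mu^2)^m\le2.\]
So $X$ violates (ii) with probability at most $2n^{-|X|}$. There are at most $(Tq)^j$ families of size $j$, and $\sum_{j\ge1}2(Tq/n)^j=o(1)$.

For (iii), fix lines $\ell\ne\ell'$ of the same color and condition on their layers. By (i) and (ii), we may assume $|\ell|,|\ell'|\le2m/q$ and $|\ell\cap\ell'|\le2C$. In these layers no line other than $\ell$ and $\ell'$ meets both. In any other layer $i$, first reveal $\lambda_i$ on $\ell$. The points of $\ell'\setminus\ell$ then fall on lines meeting $\ell$ independently, each with probability at most $2m/q^2$. With probability $1-\exp(-n^{\Omega(1)})$, at most $8m^2/q^3=n^{1/2-2\eps+o(1)}$ of them do so. At most $2C$ further lines of layer $i$ pass through $\ell\cap\ell'$. Summing over $i$ and taking a union bound gives (iii).

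For (iv), condition on the lines and on $\pi_c$, so that $|R|\le n^{1/2+o(1)}$ by (i). Reveal $\pi_{3-c}$ on $R$ one vertex at a time. The number of repeated values and the number of values on a given line are each dominated by a binomial variable of mean at most $n^{\eps+o(1)}$. So each exceeds $n^{2\eps}$ with probability at most $\exp(-n^{2\eps})$. There are only $e^{O(T^5)}$ choices for the family and the line, and (iv) follows.
\end{proof}

\end{document}
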